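\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\uni}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\s}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Cen}{\operatorname{C}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
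\newenvironment{proof}{\noindent{\bf Proof }---\ }{\hfill$\Box$\par\medskip}

\title{\bf The Shintani descents of Suzuki and Ree groups\\ in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an endomorphism of a simple group $\bG$ of type $B_2$, $G_2$ or $F_4$ which defines a Suzuki or Ree group. For every $m\geq1$ we decompose the Shintani descents of all $F$-stable irreducible characters of $\bG^{F^m}$, with no undetermined scalar. This gives the outer character table of $F_4(2^{2n+1})$ extended by its exceptional graph automorphism, and the character tables of the automorphism groups of the Suzuki and Ree groups. It also proves a conjecture of Digne and Michel for the Ree groups of type $F_4$.
\end{abstract}

\section{Introduction}

Let $\bG$ be a simple algebraic group of type $B_2$, $G_2$ or $F_4$ over $\ov{\F}_p$, where $p=2$, $3$, $2$ respectively. Fix $n\geq 0$, put $q=p^{2n+1}$, and let $F$ be the exceptional endomorphism of $\bG$ whose square is the standard Frobenius map over $\F_q$. For $m\geq1$ we write $G_m=\bG^{F^m}$. The map $F$ induces an automorphism $\s$ of $G_m$ of order $m$, and we set $\wt G_m=G_m\rtimes\cyc\s$. If $m$ is odd, $G_m$ is a Suzuki or Ree group and $\s$ is a field automorphism. If $m$ is even, $G_m$ is a Chevalley group and $\s$ is an exceptional graph automorphism.

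The Shintani correspondence labels the conjugacy classes in the coset $G_m\s$ by those of $G_1$. It thus turns a class function $\psi$ on this coset into a class function $\Sh_m\psi$ on $G_1$, its {\it Shintani descent}. The character table of $G_1$ is known from the work of Suzuki, Ward and Malle (see \cite{Su,Wa,M1}). To decompose the descents of the irreducible characters is therefore to give the character table of the coset.

Digne and Michel \cite{DM} found the descents of the principal series characters. They conjectured that the descent of any unipotent character is given by a row of a Fourier matrix and by the roots of unity $\omega_\chi$ which Lusztig attaches to unipotent characters. For Frobenius maps and sufficiently divisible $m$, descents were studied by Asai and Shoji (see \cite{As,Sho}). For the Suzuki and Ree groups, Fourier matrices were proposed by Geck and Malle \cite{GM}, and Lacabanne \cite{La} gave them categorical models.

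Brunat computed the character table of $\wt G_2$ in type $B_2$ \cite{Br1} and in type $G_2$ \cite{Br2}, and verified the conjecture in these two cases \cite{Br1,Br3}. His methods do not reach type $F_4$. There the table is left open at the end of \cite{Br3}, and some values are conjectured in \cite{Br4}. The fields of values of extended unipotent characters were later studied by Dudas and Malle \cite{DuMa}.

We treat here the three types and all $m$. Let $S=(S_{\rho,\chi})$ be the real orthogonal matrix given in the appendix. Its rows are labelled by the $\s$-stable unipotent characters $\rho$ of $G_m$ for even $m$, and its columns by the unipotent characters $\chi$ of $G_1$. We put $K={}^tS\operatorname{diag}(\omega_\rho)S$. Every $\s$-stable irreducible character of $G_m$ lies in a Lusztig series $\mathcal E(G_m,s)$ with $s$ fixed by $F$. Our main result is:

\begin{theorem}\label{main}
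Let $n\geq0$ and $m\geq1$, and let $\rho\in\mathcal E(G_m,s)$ be $\s$-stable.
\begin{itemize}
\item[\rm(a)] If $s=1$ and $m$ is even, the descents of the $m$ extensions of $\rho$ to $\wt G_m$ are
$$\lambda\sum_\chi S_{\rho,\chi}\,\omega_\chi^{m/2}\,\chi,\qquad\text{where }\lambda^m=\omega_\rho^{-1}.$$
\item[\rm(b)] If $s=1$ and $m$ is odd, let $\psi$ be the unipotent character of $G_1$ with the same label as $\rho$. The descents of the extensions of $\rho$ are
$$\lambda\sum_\chi K_{\ov\psi,\chi}\,\omega_\chi^{(m-1)/2}\,\chi,\qquad\text{where }\lambda^m=\omega_\psi^{(m-1)/2}.$$
\item[\rm(c)] If $s\neq1$ and the centralizer of $s$ is not of type $B_2$, exactly one extension of $\rho$ descends to an irreducible character. This gives a bijection from the $\s$-stable characters in $\mathcal E(G_m,s)$ onto $\mathcal E(G_1,s)$. It is the only bijection which preserves both the regular and the semisimple character.
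\item[\rm(d)] In the remaining case $\bG$ has type $F_4$ and $\rho=\varepsilon R_\bL^\bG(\vartheta_m\mu)$. Here $\varepsilon=\pm1$, $\bL$ is an $F$-stable Levi subgroup of type $B_2$, $\mu$ is a $\s$-stable unipotent character of $\bL^{F^m}$, and $\vartheta_m$ is the lift (see \S\ref{induction}) of a linear character $\vartheta\ne1$ of $\bL^F$. The descents of the extensions of $\rho$ are the functions $\varepsilon R_\bL^\bG(\vartheta\,\Sh_m\wt\mu)$, with $\Sh_m\wt\mu$ given by {\rm(a)} or {\rm(b)} in type $B_2$.
\end{itemize}
\end{theorem}

The case $m=2$ in types $B_2$ and $G_2$ is that of \cite{Br1,Br2,Br3}. Unlike these papers we do not list class representatives in the coset: its classes are always labelled through the Shintani correspondence. Cosets of field automorphisms of the Chevalley groups are not considered.

Section~2 collects definitions and known facts. In Section~3 we prove a trace formula for shift operators on Deligne--Lusztig varieties. In Section~4 we use it to diagonalize the twisting operator and to prove (a) and (b). Parts (c) and (d) are proved in Section~5, and Section~6 contains three consequences.

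\section{Generalities}

\subsection{Finite reductive groups}\label{gen}

In this subsection and in Section~3, $\bG$ is any connected reductive group and $F$ is any endomorphism whose square is a Frobenius map over $\F_q$. We will need this generality for centralizers. Let $W$ be the Weyl group, $\mathcal B$ the variety of Borel subgroups, and $\delta$ the least even positive integer such that $F^\delta$ acts trivially on $W$.

We identify $\ov\Q_\ell$ with $\C$. For a variety $X$, we denote by $H(X)$ the alternating sum of the duals of the spaces $H^i_c(X,\ov\Q_\ell)$. Finite morphisms act covariantly on it. Frobenius maps act invertibly, so we may also use their negative powers.

The letter $E$ always denotes an $F$-stable irreducible character of $W$, with a fixed extension $\wt E$ to $W\rtimes\cyc F/\cyc{F^\delta}$. The Deligne--Lusztig characters $R_w$ and the almost characters $\RR_E$ of $G_1$ are related by $R_w=\sum_E\wt E(wF)\RR_E$.

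\subsubsection{The root of a unipotent character}\label{root}

Let $\chi$ be a unipotent character of $G_a$, and let $d\geq 1$ be minimal with $\delta\mid ad$. On the $\chi$-isotypic part of the cohomology of any Deligne--Lusztig variety of $G_a$, the eigenvalues of $F^{ad}$ are positive real multiples of a root of unity $\omega_\chi$ depending only on $\chi$ \cite{L2,DM}. This remains true for the varieties attached to sequences of elements of $W$ \cite[\S3.3]{DMR}.

We write $\uni$ for the span of the unipotent characters of $G_1$, and $\Omega$ for the operator $\chi\mapsto\omega_\chi\chi$ on $\uni$.

\subsubsection{Shintani descents}\label{shin}

We use the description of descent by commuting pairs (compare \cite{DM,De}). An element $gF^a$ of the abstract group $\bG\rtimes\cyc F$ has {\it degree} $a$. If $a\neq0$, it is $\bG$-conjugate to $F^a$ by Lang's theorem. Hence a class function $\psi$ on $G_a\s^b$ defines a unique $\bG$-invariant function $\psi(x,y)$ on the commuting pairs of degrees $(a,b)$ such that $\psi(F^a,hF^b)=\psi(h\s^b)$.

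The scalar product on the coset is the sum of $\psi(x,y)\ov{\psi'(x,y)}/|\Cen_\bG(x,y)|$ over the orbits of pairs. So the changes of generators given by $\mathrm{GL}_2(\Z)$ induce isometries. In particular
$$\Sh_m\psi(g)=\psi(gF^m,F)\qquad(g\in G_1)$$
is a bijective isometry. This definition makes sense for any connected group. It commutes with inflation and with restriction to connected $F$-stable subgroups, and hence with their adjoints.

For a class function $\psi$ on $G_1$ we set
$$\Theta\psi(g)=\psi(gF,g),\qquad \iota\psi(g)=\psi(g^{-1}),\qquad\kappa=\Sh_1=\Theta\iota .$$
Then $\Theta$ is the {\it twisting operator}. The operator $\kappa$ exchanges the entries of a pair of degrees $(1,1)$. Thus $\kappa^2=1$, that is, $\iota\Theta\iota=\Theta^{-1}$.

\subsubsection{The principal series}

Let $u,v$ commute, with $0\neq\deg u\equiv0$ and $\deg v\equiv1\pmod\delta$. The Hecke algebra with parameter $z^2$, where $z=q^{|\deg u|/4}$, acts on $\C\mathcal B^u$. Decomposing this module gives (see \cite{DM})
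\begin{equation}\label{hecke}
|\{B\in\mathcal B^u\mid B\xrightarrow{\,w\,}vB\}|=\sum_E\wt E_z(T_wF)\,\wt\chi_E(u,v).
\end{equation}
Here $\wt\chi_E(u,\cdot)=\wt\chi_E(u^{-1},\cdot)$ is an extension of the principal series character of $\bG^u$ labelled by $E$. It is a character of the centralizer of $u$, trivial on $u$. The Hecke character value $\wt E_z(T_wF)=\sum_jc_{E,w,j}z^j$ is a polynomial with algebraic coefficients, equal to $\wt E(wF)$ at $z=1$. For each of the above values of $z$, the functions $w\mapsto\wt E_z(T_wF)$ are linearly independent.

\subsection{Suzuki and Ree groups}\label{ree}

Let $\bG$ and $F$ be as in the introduction, so that $\delta=2$. We use the following facts.

\smallskip\noindent(A) For odd $m$, the group $G_m$ has $4$, $8$ or $21$ unipotent characters, according to the type, and all are $\s$-stable. Their labels, roots and multiplicities in the $R_w$ do not depend on $m$. For even $m$, the number of $\s$-stable unipotent characters is the same. They are listed in the appendix, with the labels of \cite[\S13.9]{Ca}. See \cite{L1,L2,GM} and \cite[\S2]{M2}.

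\smallskip\noindent(B) Put $f_\rho=\sum_\chi S_{\rho,\chi}\chi$. These functions form an orthonormal basis of $\uni$. If $\rho$ is the principal series character labelled by $E$, then $f_\rho=\RR_E$ for a real extension $\wt E$, which we now fix \cite{L2,GM}. We assume nothing about the other rows of $S$. The tables show that the columns with a given root remain linearly independent on the principal series rows. Hence
\begin{equation}\label{span}
\text{the functions }\Omega^k\RR_E\ (k\geq1)\text{ span }\uni .
\end{equation}
In the family of $13$ characters of $^2F_4(q)$, the field of values of $\chi$ is $\Q(\omega_\chi)$ \cite{M1,Ge}.

\smallskip\noindent(C) In $\bG$ and in its dual, semisimple elements have connected centralizers and are conjugate to their inverses. The centralizer of a non-trivial $F$-fixed semisimple element is a torus, or has type $A_1\wt A_1$, $A_2\wt A_2$ or $B_2$. The last two occur only in $F_4$, and the last is a Levi subgroup \cite{Su,Wa,Shi}. In the first three cases $\mathcal E(G_1,s)$ consists of $1$, $2$ or $3$ characters, which are linear combinations of Deligne--Lusztig characters.

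\section{Traces of shift operators}

The shift operators below are those of Brou\'e and Michel \cite{BM} (see also \cite{DMR}). Counting their fixed points with the Hecke algebra is a method of Asai, Digne--Michel and Lusztig. We will read one count on several different varieties.

\subsection{Chains of Borel subgroups}

A {\it word} is a sequence $w=(w_i)$ in $W$, indexed by $\frac1e\Z$ for some $e\geq1$, such that $w_{i+1}=F(w_i)$. Elements of $W$ are the words with $e=1$. We put $T_w=\prod_{0\leq i<1}T_{w_i}$, and define $c_{E,w,j}$, $\wt E(wF)$ and $R_w$ by the formulas of \S\ref{gen}.

Let $\X_w$ be the set of sequences $(B_i)$ in $\mathcal B$ with $B_i\xrightarrow{w_i}B_{i+1/e}$ for all $i$. The group
$$\{(x,k)\in(\bG\rtimes\cyc F)\times\Z\mid k\equiv\deg x\!\!\pmod\delta\}$$
acts on $\X_w$: the element $(x,k)$ sends $(B_i)$ to $(xB_{i-k})$.

We call two commuting elements $\xi=(x,k)$ and $\eta=(y,l)$ {\it transverse} if $\gcd(k,l)=1$ and $u=y^kx^{-l}$ has non-zero degree. They then generate the same group as $(u,0)$ and some $(v,1)$, and we set $\phi_E(\xi,\eta)=\wt\chi_E(u,v)$. By (\ref{hecke}),
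\begin{equation}\label{count}
|\X_w^{\xi,\eta}|=\sum_E\wt E_z(T_wF)\,\phi_E(\xi,\eta),\qquad z=q^{|\deg u|/4}.
\end{equation}

\begin{lemma}\label{fuji}
Let $X$ be a variety with a Frobenius map $\Phi$. Let $\eta$ be a permutation of $X$ such that $\eta^a=\Phi$ for some $a\geq 1$ and $\eta\Phi^b$ is a finite morphism for some $b$. Then $\Tr(\eta,H(X))=|X^\eta|$.
\end{lemma}

\begin{proof}
The eigenvalues of $\eta$ are algebraic integers, since those of $\Phi$ are. Let $r\equiv1\pmod a$ be a large prime which splits completely in the field they generate. By Fujiwara's theorem \cite{Fu}, the trace formula holds for the product of a finite endomorphism with a large power of $\Phi$, hence for $\eta^r$. Thus $\Tr(\eta)\equiv\Tr(\eta^r)=|X^{\eta^r}|\equiv|X^\eta|\pmod r$. There are infinitely many such $r$.
\end{proof}

Fix $\xi=(x,k)$ with $a=\deg x>0$ and $k\neq0$. The terms $B_i$ with $0\leq i<|k|$ identify $\X_w^\xi$ with a Deligne--Lusztig variety of $\bG^x\simeq G_a$; for $k<0$ the chain is read backwards. The centralizer $Z$ of $\xi$ acts on it. Define a homomorphism $\nu:Z\to\Q$ by $\nu(y,l)=\deg y-al/k$.

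The Frobenius map $(x^d,0)$ of \S\ref{root} generates a central subgroup of finite index in $Z/\cyc\xi$. So each composition factor of the cohomology is a representation with finite image, twisted by $q^{j|k|\nu/4}$ for some real $j$. Collecting factors with the same $j$, we obtain virtual characters $h^\xi_{w,j}$ of a finite quotient of $Z/\cyc\xi$ such that
$$\Tr(\eta,H(\X_w^\xi))=\sum_jh^\xi_{w,j}(\eta)\,q^{j|k|\nu(\eta)/4}.$$
In their constituents lying over a unipotent character $\chi$, the element $(x^d,0)$ acts by $\omega_\chi$. We put $h^\xi_w=\sum_jh^\xi_{w,j}$.

\begin{proposition}\label{trace}
If $\xi$ and $\eta$ are transverse, then $h^\xi_{w,j}(\eta)=\sum_Ec_{E,w,j}\,\phi_E(\xi,\eta)$, and this number is real.
\end{proposition}

\begin{proof}
Suppose first that $\nu(\eta)>0$. Choose $N\geq1$ with $\omega_\chi^N=1$ for all $\chi$. For $t\geq0$ put $\eta_t=\eta\,(x^{dNt},0)$ and $z_t=q^{|k|\nu(\eta_t)/4}$. A power of $\eta_t$ acts on $\X_w^\xi$ as a Frobenius map, so Lemma~\ref{fuji} and (\ref{count}) give
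\begin{equation}\label{expo}
\sum_jh^\xi_{w,j}(\eta)z_t^j=|\X_w^{\xi,\eta_t}|=\sum_E\wt E_{z_t}(T_wF)\,\phi_E(\xi,\eta_t)
\end{equation}
for all $t$ and $w$. The first equality shows that the $h^\xi_{w,j}(\eta)$ are real.

The second equality and linear independence show that the $\phi_E(\xi,\eta_t)$ lie in a number field independent of $t$. They are values of irreducible characters which have norm $1$ on the coset. So they are algebraic integers whose conjugates are all bounded by $|\Cen_\bG(x,y)|^{1/2}$, and they take finitely many values.

Hence there is a vector $(b_E)$ equal to $(\phi_E(\xi,\eta_t))$ for infinitely many $t$. Comparing powers of $z_t$ in (\ref{expo}) yields $h^\xi_{w,j}(\eta)=\sum_Ec_{E,w,j}b_E$. Now (\ref{expo}) for $t=0$ and linear independence give $b_E=\phi_E(\xi,\eta)$.

If $\nu(\eta)<0$, we apply this to $\eta^{-1}$. We have $\phi_E(\xi,\eta^{-1})=\phi_E(\xi,\eta)$, and $h^\xi_{w,j}(\eta)$ is the complex conjugate of the real number $h^\xi_{w,j}(\eta^{-1})$.
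\end{proof}

\subsection{A family of class functions}

For $g\in G_1$ and $\alpha=(r,s)\in\Z^2$ we write $g^\alpha=g^rF^s$, and we call $s$ the degree of $\alpha$. Let $\alpha_0=(1,0)$. For a primitive vector $\alpha\equiv\alpha_0\pmod\delta$ of non-zero degree we define
$$\phi_E^\alpha(g)=\wt\chi_E(g^\alpha,g^\beta),\qquad\text{where }\det(\alpha,\beta)=1 .$$
We also set $\phi_E^{\alpha_0}=\RR_E$.

Let $\gamma,\gamma'$ be a basis of $\Z^2$ with $\gamma$ of positive degree, and put $k=\det(\alpha,\gamma)$ and $l=\det(\alpha,\gamma')$. If $k\neq0$ and $\alpha$ has non-zero degree, Proposition~\ref{trace} gives
\begin{equation}\label{key}
h_w^{(g^\gamma,k)}(g^{\gamma'},l)=\sum_E\wt E(wF)\,\phi_E^\alpha(g).
\end{equation}
Taking $\gamma=(0,1)$, $\gamma'=(1,0)$ and $\alpha=(1,s)$, we recover the theorem of Digne and Michel \cite{DM}, for both signs of $s$:
\begin{equation}\label{DMth}
\phi_E^{(1,s)}=\Omega^{s/\delta}\RR_E .
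\end{equation}
It follows that $H(\X_w^{(F,1)})$ affords $R_w$ for every word $w$.

\begin{proposition}\label{degen}
For $\gamma=(1,m)$ and $\gamma'=(0,1)$, formula {\rm(\ref{key})} also holds for $\alpha=\alpha_0$. That is,
$$\Tr\big((F,1),H(\X_w^{(gF^m,m)})\big)=R_w(g).$$
\end{proposition}

\begin{proof}
For a primitive vector $\beta$ of positive degree, let $\tau_\beta$ be the transvection $\alpha\mapsto\alpha+\det(\beta,\alpha)\beta$. Consider (\ref{key}) for a basis $\beta,\beta'$ of determinant $1$. Applying $\tau_\beta^t$ to $\alpha$ and $\beta'$ preserves $k$ and $l$, and multiplies the argument $(g^{\beta'},l)$ by $((g^\beta)^t,0)$. If $t$ is sufficiently divisible, this does not change the left side. For such $t$ we get
$$\phi_E^{\tau_\beta^t\alpha}=\phi_E^\alpha\quad\text{whenever $\alpha$ and $\tau_\beta^t\alpha$ have non-zero degree}.$$
For the same reason, the trace in the statement equals $\sum_E\wt E(wF)\phi_E^{\tau_\gamma^t\alpha_0}(g)$.

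Let $T=\tau_{(0,1)}^{-N}:(r,s)\mapsto(r,s+Nr)$. Choose first $N>0$ and then $t>0$ sufficiently divisible. The vectors $\tau_\gamma^t\alpha_0=(1-tm,-tm^2)$ and $T\tau_\gamma^t\alpha_0$ have negative degree, while $T\gamma$ and $T\alpha_0$ have positive degree. Since $T\tau_\gamma=\tau_{T\gamma}T$, we obtain
$$\phi_E^{\tau_\gamma^t\alpha_0}=\phi_E^{T\tau_\gamma^t\alpha_0}=\phi_E^{\tau_{T\gamma}^tT\alpha_0}=\phi_E^{T\alpha_0}=\Omega^{N/\delta}\RR_E=\RR_E .$$
\end{proof}

\section{Shintani descents of unipotent characters}

From now on $\bG$ and $F$ are as in the introduction. Since the $\wt E$ are real, so are the $\phi_E^\alpha$, by Proposition~\ref{trace}. As $\wt\chi_E(u,v^{-1})=\ov{\wt\chi_E(u,v)}$, we have $\phi_E^{-\alpha}=\phi_E^\alpha$. We therefore consider $\alpha$ up to sign. Let $\uni_m$ be the space of functions on $G_m\s$ spanned by the extensions of the $\s$-stable unipotent characters.

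\subsection{The twisting operator}

\begin{lemma}\label{basic}
\begin{itemize}
\item[\rm(i)] The involution $\kappa$ fixes every $\RR_E$ and every $\Omega\RR_E$.
\item[\rm(ii)] We have $\Sh_m\uni_m=\uni$ for every $m$.
\item[\rm(iii)] Let $m$ be even, and choose an extension $\wt\rho$ of each $\s$-stable unipotent character $\rho$. The functions $v_\rho=\Omega^{-m/2}\Sh_m\wt\rho$ form an orthonormal basis of $\uni$, and $\Theta v_\rho=\omega_\rho v_\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{rules}
\kappa\phi_E^{(r,s)}=\phi_E^{(s-r,s)},\qquad\Theta\phi_E^{(r,s)}=\phi_E^{(r+s,s)},\qquad\Omega\phi_E^{(r,s)}=\phi_E^{(r,s+2r)} .
\end{equation}
For $s\neq0$ the first two formulas follow from the definitions. For $s=0$ they follow from Proposition~\ref{degen} with $m=1$, which says that $\kappa R_w=R_w$. For the third we use (\ref{key}) with $\gamma=(0,1)$ and $\gamma'=(1,0)$. Its left side is the unipotent class function $h_w^{(F,r)}(g,-s)$, and $(g,-s-2r)$ acts on the variety as $(gF^2,-s)$. Part (i) now follows from (\ref{DMth}).

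Next take $\gamma=(1,m)$ and $\gamma'=(0,1)$. The left side of (\ref{key}) lies in $\Sh_m\uni_m$. Hence $\uni\subseteq\Sh_m\uni_m$ by (\ref{span}) and (\ref{DMth}), and the dimensions agree by (A).

Let $m$ be even. Replacing $\alpha$ by $\tau_\gamma\alpha$ multiplies the argument in (\ref{key}) by the Frobenius map $(gF^m,0)$. So the operator $\Sh_m\wt\rho\mapsto\omega_\rho\Sh_m\wt\rho$ sends $\phi_E^\alpha$ to $\phi_E^{\tau_\gamma\alpha}$. By (\ref{rules}) and (\ref{span}), this operator is $\Omega^{m/2}\Theta\Omega^{-m/2}$.
\end{proof}

\begin{proposition}\label{twist}
We have $\Theta f_\rho=\omega_\rho f_\rho$ for every row $\rho$ of $S$. Equivalently, $K$ is the matrix of $\Theta$ on $\uni$.
\end{proposition}

\begin{proof}
Let $M$ be the span of the $\RR_E$ and the $\Omega\RR_E$. The unitary involution $\kappa$ is trivial on $M$, and $\Theta$ and $\iota$ fix each $\RR_E$. The families with one or two elements lie in $M$. On them $\Theta=\iota$, as claimed.

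It remains to treat the span $\mathcal V$ of the family with $6$ or $13$ elements. It is stable under $\Theta$, and Lemma~\ref{basic}(iii) gives the eigenvalues. Let $M^\perp$ be the orthogonal complement of $M$ in $\uni$. If $\Theta v=\tau v$, then $\iota v$ is an eigenvector for $\ov\tau$, and
\begin{equation}\label{perp}
v-\ov\tau\,\iota v=(1-\kappa)v\in M^\perp .
\end{equation}
We put $\theta=e^{2\pi i/3}$, and write $f_\tau$ for the row of $G_2[\tau]$ or $F_4[\tau]$.

\smallskip\noindent{\it Type $G_2$.} The eigenvalues are $1,1,1,-1,\theta,\theta^2$. The operator $\iota$ has trace $0$ on $\mathcal V$. It fixes two almost characters and exchanges the eigenlines for $\theta$ and $\theta^2$. So it acts by $-1$ on the remaining plane, where $\Theta$ has eigenvalues $1$ and $-1$. Therefore $\kappa$ has trace $2$ on $\mathcal V$.

By Table~2, $M^\perp$ has the basis $f_1$, $f_\theta-\theta^2f_{\theta^2}$. Hence $\kappa=-1$ on $M^\perp$. This gives $\kappa f_1=-f_1$, $\kappa f_{-1}=f_{-1}$ and $\kappa f_{\theta^2}=\theta f_\theta$. Since $\iota$ negates $f_{\pm1}$ and exchanges $f_\theta$ and $f_{\theta^2}$, the claim follows from $\Theta=\kappa\iota$.

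\smallskip\noindent{\it Type $F_4$.} The eigenvalues are $1$ (seven times), $-1$ (twice), $\pm i$, $\theta$ and $\theta^2$. Write $f_{\rm I}$, $f_{\rm II}$ and $f_B$ for the rows of $F_4^{\rm I}[1]$, $F_4^{\rm II}[1]$ and $B_{2,r}$. The operator $\iota$ negates $f_B$, exchanges $f_i$ with $f_{-i}$ and $f_\theta$ with $f_{\theta^2}$, and fixes the other rows. By Table~4, $M^\perp$ consists of the combinations $\sum x_\rho f_\rho$ of the eight rows outside the principal series such that
\begin{equation}\label{Mperp}
-x_{\rm II}=x_{\rm I}=ix_B=\theta x_\theta+\theta^2x_{\theta^2},\qquad x_{-i}=ix_i .
\end{equation}
Thus no non-zero vector of $M^\perp$ is negated by $\iota$, and those fixed by $\iota$ are the multiples of $f_{-1}$.

By (\ref{perp}), $\iota$ is then trivial on the eigenspace for $1$. It has trace $7$ on $\mathcal V$, so it has trace $0$ on the eigenspace for $-1$. The $\iota$-fixed line of this plane lies in $M^\perp$ by (\ref{perp}). Hence $\Theta f_{-1}=-f_{-1}$.

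Choose $r\equiv5\pmod{12}$ prime to $|G_1|$, and put $\pi\psi(g)=\psi(g^r)$. Then $\pi\Theta=\Theta^r\pi$, since both sides send $\psi$ to $g\mapsto\psi(g^rF,g^r)$. So $\pi$ exchanges the eigenlines for $\theta$ and $\theta^2$. By (B), $\pi$ acts on $\mathcal V$ as the reflection along $J-\ov J=f_\theta-f_{\theta^2}$. This vector therefore lies in the sum of these two eigenlines. As $\iota$ negates it, it equals $v-\iota v$ for an eigenvector $v$ with eigenvalue $\theta$.

Write $v=f_\theta+v'$, so that $\iota v'=v'$. By (\ref{perp}),
$$(f_\theta-\theta^2f_{\theta^2})+(1-\theta^2)v'\in M^\perp .$$
The first term satisfies (\ref{Mperp}), so $v'$ is a multiple of $f_{-1}$. But $v$ is orthogonal to $f_{-1}$. Thus $v=f_\theta$ and $\iota v=f_{\theta^2}$.

Now let $v$ be an eigenvector for $i$. Then $(1+i\iota)v$ lies in $M^\perp$ and is orthogonal to $f_{-1}$, $f_\theta$ and $f_{\theta^2}$. By (\ref{Mperp}) it is a multiple of $f_i+if_{-i}=(1+i\iota)f_i$. So $v$ is a multiple of $f_i$, and $\iota v$ is a multiple of $f_{-i}$.

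Finally, the eigenvector for $-1$ which is negated by $\iota$ is orthogonal to $f_{\pm i}$, $f_\theta$ and $f_{\theta^2}$. It is thus a multiple of $f_B$. The seven remaining rows span the eigenspace for $1$.
\end{proof}

\subsection{Descents of even degree}

Let $m$ be even and $Q=q^{m/2}$. For even $k>0$, formulas (\ref{key}) and (\ref{DMth}) and Proposition~\ref{degen} give
\begin{equation}\label{even}
h_w^{(gF^m,k)}(F,\mp1)=\Omega^{(m\pm k)/2}R_w(g).
\end{equation}
Let $c$ be a product of simple reflections, one from each $F$-orbit. Then $\X_c^{(F^m,2)}$ is a Coxeter variety of $G_m$. By \cite{L1} its cohomology is multiplicity free. It contains every $\s$-stable unipotent character outside the principal series except $G_2[1]$, $F_4[-1]$, $F_4^{\rm I}[1]$ and $F_4^{\rm II}[1]$.

\begin{proposition}\label{lines}
Each $v_\rho$ is a multiple of $f_\rho$.
\end{proposition}

\begin{proof}
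For the principal series this is (\ref{DMth}). The $v_\rho$ and the $f_\rho$ are two orthonormal bases of eigenvectors of $\Theta$, with the same eigenvalues. So there is nothing more to prove in types $B_2$ and $G_2$. In type $F_4$ we must separate the four characters with root $-1$, and the two cuspidal characters with root $1$.

In the Coxeter variety, $F^m$ acts on $B_{2,\varepsilon}$, $B_{2,r}$ and $B_{2,1}$ by $-Q^j$ with $j=1,2,3$ respectively \cite[7.3]{L1}. Since $(T_cF)^{24}=T_{w_0}^2$, where $w_0$ is the longest element, $\wt E_z(T_cF)$ is a multiple of $z^{4-(a_E+A_E)/12}$. Here $a_E$ and $A_E$ are the valuation and the degree of the generic degree of $E$. Hence for $j=1,2,3$ the function $R_{c,j}=\sum_Ec_{E,c,j}\RR_E$ lies in the span of the family of $\phi_{4,13}$, $\phi_{12,4}$, $\phi_{4,1}$ respectively.

By Proposition~\ref{trace} we have $h_{c,j}^{(gF^m,2)}(F,-1)=\Omega^{m/2+1}R_{c,j}(g)$. So the projection of $\Omega R_{c,j}$ on the eigenspace of $\Theta$ for $-1$ is a non-zero multiple of the corresponding $v_\rho$. Since $f_{-1}\in M^\perp$, it is also a multiple of $f_\rho$. This settles these three characters, and then $F_4[-1]$.

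The element $w'$ of Table~4 has length $4$, and $w'F(w')$ has length $8$. A unipotent character which occurs in some cohomology group of the Deligne--Lusztig variety of $y\in W$ occurs in $R_{y'}$ for some $y'\leq y$ (see \cite[\S3.3]{DMR}). If the character is cuspidal, $y'$ is elliptic. The elliptic classes of minimal length at most $8$ have tori of orders $\Phi_{12}$, $\Phi_8$ and $\Phi_6^2$ \cite[App.~B]{GP}. The character $F_4^{\rm II}[1]$, of degree $\frac1{24}Q^4\Phi_1^4\Phi_6^2\Phi_8\Phi_{12}$, occurs in none of these three Deligne--Lusztig characters \cite{L2}.

It is therefore absent from the cohomology of $\X_{w'}^{(F^m,2)}$. By (\ref{even}), its vector $v_\rho$ is orthogonal to $\Omega R_{w'}$. This vector lies in the plane spanned by $f_{\rm I}$ and $f_{\rm II}$, and Table~4 gives $\cyc{\Omega R_{w'},f_{\rm I}}=1$ and $\cyc{\Omega R_{w'},f_{\rm II}}=0$. The result follows.
\end{proof}

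\begin{proposition}\label{scalar}
If $v_\rho=\lambda f_\rho$, then $\lambda^m=\omega_\rho^{-1}$.
\end{proposition}

\begin{proof}
We have $|\lambda|=1$, and by (\ref{DMth}) we may assume that $\rho$ is not in the principal series. Let $\xi=(F^m,k)$ with $k\in\{2,4\}$. The constituents of $h_w^\xi$ over $\rho$ have the form $\wt\rho\otimes\mu$, where $\mu$ is a linear character of $Z/G_m$ with $\mu(F^m,0)=\omega_\rho$ and $\mu(\xi)=1$. Putting $\epsilon=\mu(1,2)$, we get
$$\epsilon^{k/2}=\omega_\rho^{-1},\qquad\mu(F,-1)^m=\omega_\rho\,\epsilon^{-m/2}.$$
Let $t_\epsilon$ be the sum, with multiplicities, of the $\mu(F,-1)$ over the constituents with a given $\epsilon$. It suffices to find $w$, $k$ and $\epsilon$ such that
\begin{equation}\label{goal}
t_\epsilon^2=\lambda^{-2}\epsilon^{-1}.
\end{equation}
Indeed, $t_\epsilon$ is the product of an $m$-th root of $\omega_\rho\epsilon^{-m/2}$ and an element of $\Z[e^{2\pi i/m}]$. Under (\ref{goal}) this element has absolute value $1$. It is then a root of unity, of order dividing $m$ because $m$ is even. So $t_\epsilon^m=\omega_\rho\epsilon^{-m/2}$, while (\ref{goal}) gives $t_\epsilon^m=\lambda^{-m}\epsilon^{-m/2}$.

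Take first $k=2$, so that $\epsilon=\omega_\rho^{-1}$. By (\ref{even}), $t_\epsilon=\lambda^{-1}b$ with $b=\cyc{\Omega R_w,f_\rho}$. By (\ref{rules}) we have $\Omega R_w=\Theta\Omega^{-1}R_w$. As $S$ is real, this gives $b=\omega_\rho\ov b$. Hence (\ref{goal}) holds as soon as $|b|=1$. This is the case for $w=c$ if $\rho$ occurs in the Coxeter variety. By Table~4 it is also the case for $F_4^{\rm I}[1]$ with $w=w'$, and for $F_4^{\rm II}[1]$ with $w=w''$.

For the two remaining characters take $k=4$ and $w=c$, and put $b=\cyc{\Omega^2R_c,f_\rho}$. The two signs in (\ref{even}) give $t_\epsilon+t_{-\epsilon}=\lambda^{-1}b$ and $\epsilon(t_\epsilon-t_{-\epsilon})=\lambda^{-1}\ov b$. Thus
$$2\lambda t_\epsilon=b+\epsilon^{-1}\ov b .$$
\begin{itemize}
\item For $F_4[-1]$ we have $f_\rho=\Omega^2\RR_{\phi_{16,5}}$, so $b=\sqrt2$. With $\epsilon=i$ we find $\lambda t_\epsilon=(1-i)/\sqrt2$.
\item For $G_2[1]$, Table~2 gives $b=-i$. With $\epsilon=-1$ we find $\lambda t_\epsilon=-i$.
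\end{itemize}
In both cases (\ref{goal}) holds.
\end{proof}

Changing the extension multiplies the descent by an arbitrary $m$-th root of unity. Thus Theorem~\ref{main}(a) is proved.

\subsection{Descents of odd degree}\label{odd}

Let $m$ be odd. We write $\chi_m$ for the unipotent character of $G_m$ with the same label as $\chi$, and $\Gamma$ for the infinite group $G_m\rtimes\cyc{F^2}$.

\begin{lemma}\label{hat}
There are extensions $\widehat\chi$ of the $\chi_m$ to $\Gamma$, in which $F^{2m}$ acts by $\omega_\chi$, such that
$$\wt\chi_E(y,F^m)=\sum_\chi\cyc{\RR_E,\chi}\,\widehat\chi(y)\qquad\text{for all }y\in\Gamma\setminus G_m .$$
\end{lemma}

\begin{proof}
Let $\xi=(F^m,1)$, and embed $\Gamma$ in its centralizer by $y\mapsto(y,0)$. Let $w$ be a word whose letters are simple reflections or $1$. The union of the $\X_{w^*}^\xi$, over the words $w^*$ with $w^*_i\in\{1,w_i\}$, is smooth and projective \cite[\S9]{DL}. By purity, $\tau=(-1)^j\sum_{w^*}h^\xi_{w^*,j}$ is a true character of $\Gamma$, or zero.

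Let $\tau$ be any sum of such characters. By Proposition~\ref{trace} there are constants $b_E$ with $\tau(y)=\sum_Eb_E\wt\chi_E(y,F^m)$ for $y\notin G_m$. By (\ref{DMth}) applied to $F^m$, the restriction of $\tau$ to $G_m$ is $\sum_\chi n_\chi\chi_m$, where $n_\chi=\sum_Eb_E\cyc{\RR_E,\chi}$.

The functions $y\mapsto\wt\chi_E(y,F^m)$ are orthonormal on the coset $G_mF^2$, by \S\ref{shin}. Hence the squared norm of $\tau$ on this coset is $\sum|b_E|^2=\sum n_\chi^2$. On the other hand, $\tau$ is a sum of $n_\chi$ extensions of each $\chi_m$, and on this coset these differ by roots of unity. The value of the norm forces the $n_\chi$ extensions to coincide.

Since this applies to sums, the extension $\widehat\chi$ so obtained does not depend on $\tau$. The products of elements $1+T_s$ span the Hecke algebra, so the vectors $(b_E)$ span the whole space. The lemma follows by linearity.
\end{proof}

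Define $\psi_\chi$ on $G_m\s$ by $\psi_\chi(h\s)=\widehat\chi(hF^{1-m})$. For $k\geq1$, we evaluate Lemma~\ref{hat} at $hF^{1+(2k-1)m}$ and take the descent. With (\ref{rules}), this gives
$$\sum_\chi\cyc{\RR_E,\chi}\,\omega_\chi^k\,\Sh_m\psi_\chi=\phi_E^{(2k-1,\,(2k-1)m+1)}=\Omega^{(m-1)/2}\kappa\,\Omega^k\RR_E .$$
By (\ref{span}) we conclude that $\Sh_m\psi_\chi=\Omega^{(m-1)/2}\kappa\chi=\Omega^{(m-1)/2}\Theta\ov\chi$.

The extensions of $\chi_m$ to $\wt G_m=\Gamma/\cyc{F^{2m}}$ are the characters
$$\wt\chi_\beta(h\s^{2k})=\beta^{-k}\,\widehat\chi(hF^{2k}),\qquad\beta^m=\omega_\chi .$$
On $G_m\s$ we have $\wt\chi_\beta=\beta^{(m-1)/2}\psi_\chi$. Together with Proposition~\ref{twist}, this proves Theorem~\ref{main}(b).

\section{Shintani descents of the other characters}

\subsection{Lusztig induction on a coset}\label{induction}

The following construction is Digne's restriction of scalars \cite{Di}. He used it to compare Shintani descent with Lusztig induction, under restrictions on the characteristic.

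Let $\bL$ be an $F$-stable Levi subgroup and $L_m=\bL^{F^m}$. Let $\bV_i$, for $i\in\frac1e\Z$, be unipotent radicals of parabolic subgroups with Levi complement $\bL$, such that $\bV_{i+1}=F(\bV_i)$. Let $\Y$ be the set of sequences of cosets $Y_i\in\bG/\bV_i$ in which consecutive terms intersect. The group $(\bG\times\bL)\rtimes\cyc F$ acts on $\Y$: the element $(g,l)$ sends $(Y_i)$ to $(gY_il^{-1})$, and $F$ sends it to $(F(Y_{i-1}))$.

The set $\Y^{F^m}$ is a Deligne--Lusztig variety for the pair $\bG^{me}\supseteq\bL^{me}$, with finite groups $G_m$ and $L_m$. In the coordinates $F^{-\lfloor i\rfloor}(Y_i)$, $0\leq i<m$, the map $F$ acts on it by a permutation of coordinates. Let $\Lambda_m$ be the character of $H(\Y^{F^m})$. For a class function $\psi$ on $L_m\s$ we set
$$\wt R\psi(h\s)=\frac1{|L_m|}\sum_{l\in L_m}\Lambda_m((h,l)\s)\,\psi(l\s).$$
If $\psi$ comes from a character of $L_m\rtimes\cyc\s$, then $\wt R\psi$ comes from a virtual character of $\wt G_m$, whose restriction to $G_m$ is given by Lusztig induction. Each cohomology group respects Lusztig series \cite{DL,BR}.

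Let $\vartheta$ be a character of $(\bL/[\bL,\bL])^F$, viewed as a character of $L_1$. Its {\it lift} to $L_m$ is
$$\vartheta_m(l)=\vartheta(lF(l)\cdots F^{m-1}(l))^{-1},$$
the product being taken in $\bL/[\bL,\bL]$. The extension $\wt\vartheta_m$ which is trivial on $\s$ satisfies $\Sh_m\wt\vartheta_m=\vartheta$.

A Levi subgroup of type $B_2$ in $F_4$ is, as an abstract group, the direct product of a torus and its derived subgroup. So Section~4 applies to it.

\begin{proposition}\label{commute}
Suppose that $\bL$ is a maximal torus, or that $\bL$ has type $B_2$ and $\vartheta\neq1$. Let $\wt\mu$ be an extension of a $\s$-stable unipotent character of $L_m$. Then
$$\Sh_m\wt R(\wt\vartheta_m\wt\mu)=R_\bL^\bG(\vartheta\,\Sh_m\wt\mu).$$
\end{proposition}

\begin{proof}
For $(g,l)\in G_1\times L_1$ put
$$\Delta(g,l)=\Tr\big(F,H(\Y^{(g,l)F^m})\big)-\Tr\big((g,l),H(\Y^F)\big).$$
Thus $\Delta=\Sh_m\Lambda_m-\Lambda_1$. Since descent is an isometry, the difference of the two sides of the statement is
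\begin{equation}\label{diff}
g\longmapsto\frac1{|L_1|}\sum_{l\in L_1}\Delta(g,l)\,\vartheta(l)\,\Sh_m\wt\mu(l).
\end{equation}

Let $(g,l)=(su,tv)$ be the Jordan decomposition. On the first variety, $(g,l)$ acts as $F^{-m}$. So in both traces $(s,t)$ acts as a power, of order prime to $p$, of the automorphism considered. By \cite[3.2]{DL} we may replace $\Y$ by $\Y^{(s,t)}$.

A coset of a unipotent group which is stable under $(s,t)$ contains a fixed point. Hence $\Y^{(s,t)}$ is empty unless $s$ and $t$ are conjugate in $\bG$. In that case they are conjugate in $G_1$, and we may assume that $s=t$. For the same reason $\Y^{(s,s)}$ is the set $\Y$ of the pair $\Cen_\bG(s)\supseteq\Cen_\bL(s)$. So $\Delta(su,sv)$ is the value at $(u,v)$ of the function $\Delta'$ of this pair.

If the two centralizers are equal, both varieties are finite sets and $\Delta'=0$. Suppose that $\Cen_\bL(s)$ is a torus $\bT$, so that $v=1$. We have just seen that $\Delta'(u,t')=0$ for $1\neq t'\in\bT^F$. Averaging over $t'\in\bT^F$ replaces the two varieties by their quotients by the finite tori. These are $\X_w^{(uF^m,m)}$ and $\X_w^{(F,1)}$, for the group $\Cen_\bG(s)$ and a suitable word $w$. The average is zero by Proposition~\ref{degen}, and hence $\Delta'(u,1)=0$.

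This proves that $\Delta=0$ if $\bL$ is a torus. Let $\bL$ have type $B_2$. If $s\neq1$, then by (C) either $\Cen_\bL(s)$ is a torus or $\Cen_\bL(s)=\bL=\Cen_\bG(s)$. So $\Delta$ is supported on pairs of unipotent elements, and (\ref{diff}) does not depend on $\vartheta$. We now apply Lemma~\ref{basic}(ii) to $\bG$ and to $\bL$. It shows that (\ref{diff}) lies in $\uni$ when $\vartheta$ is replaced by $1$, and is orthogonal to $\uni$ when $\vartheta\neq1$. It is therefore zero.
\end{proof}

In both cases of the proposition, Lusztig induction does not depend on the parabolic subgroups (see \cite{DL} and \cite[Th.~7.2]{BDR}).

\subsection{The series of type $B_2$}

Let the centralizer of $s\neq 1$ have type $B_2$, and let $(\bL,\vartheta)$ be dual to this centralizer and $s$. By \cite[Th.~11.8]{BR}, the part of the cohomology of $\Y^{F^m}$ belonging to the series of $\vartheta_m$ lies in a single degree. It induces a bijection $\mu\mapsto\rho=\varepsilon R_\bL^\bG(\vartheta_m\mu)$ from the unipotent characters of $L_m$ onto $\mathcal E(G_m,s)$. This bijection commutes with $\s$, and $\varepsilon\wt R(\wt\vartheta_m\wt\mu)$ is the restriction to the coset of an extension of $\rho$. Proposition~\ref{commute} now gives Theorem~\ref{main}(d).

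\subsection{The remaining series}

For every $s$, the span of $\mathcal E(G_1,s)$ is contained in the descent of the span of the extended characters of $\mathcal E(G_m,s)$. This follows from parts (a), (b) and (d), and for the other series from (C) and Proposition~\ref{commute}. Both families of subspaces are orthogonal decompositions, so equality holds for every $s$.

Now let $s$ be as in Theorem~\ref{main}(c), and let $\chi\in\mathcal E(G_1,s)$. The two sets in that statement have the same number of elements, at most three. Let $\chi_m$ be the $\s$-stable character in $\mathcal E(G_m,s)$ which is regular, semisimple or neither, according as $\chi$ is.

\begin{lemma}\label{pm}
Some extension of $\chi_m$ descends to $\pm\chi$.
\end{lemma}

\begin{proof}
For regular characters we use Gelfand--Graev characters, an idea which goes back to Gyoja \cite{Gy}. Let $\bU$ be an $F$-stable maximal unipotent subgroup, and let $\mathbf A$ be its quotient isomorphic to the product of the simple root subgroups. Let $\psi$ be a non-degenerate character of $\mathbf A^F$. Its lift $\psi_m$ is non-degenerate, because it is $\s$-stable and the norm map is surjective on the factor of each $F$-orbit of simple roots.

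We inflate $\wt\psi_m$ to $\bU^{F^m}\rtimes\cyc\s$ and induce it to $\wt G_m$. By \S\ref{shin}, this extension of the Gelfand--Graev character of $G_m$ descends to the Gelfand--Graev character of $G_1$. Both are multiplicity free. Projecting on the series of $s$ gives the lemma for regular $\chi$.

Descent commutes with Harish-Chandra induction and restriction for $F$-stable parabolic subgroups. So it commutes with $\sum_I(-1)^{|I/F|}R_I\,{}^*\!R_I$, where $I$ runs over the $F$-stable sets of simple roots. On the coset, this operator computes the trace on the duality complex of \cite{DL2}. For an irreducible representation, this complex has cohomology in a single degree, where it affords the dual representation. Duality exchanges regular and semisimple characters, so the lemma holds for semisimple $\chi$.

If there is a third character $\chi$, it has multiplicity $\pm1$ in some $R_\bT^\bG(\vartheta)$. By Proposition~\ref{commute} and the two preceding cases, $\chi=b\Sh_m\wt\chi_m$ with $b\in\Z[e^{2\pi i/m}]$. As $|b|=1$, the number $b$ is an $m$-th root of unity up to sign.
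\end{proof}

\begin{lemma}
The sign in Lemma~\ref{pm} can be taken to be $+$.
\end{lemma}

\begin{proof}
This is clear for even $m$, so let $m$ be odd. Choose $(\bT,\vartheta)$ such that $\chi$ has multiplicity $\pm1$ in $R_\bT^\bG(\vartheta)$. For $d\mid m$, let $n_d$ be the multiplicity of $\chi_d$ in the Deligne--Lusztig character of $G_d$ attached to $(\bT,\vartheta_d^{\pm1})$. By the Jordan decomposition of characters, $n_d=\pm\varphi(y^d)$. Here $\varphi$ is an irreducible character and $y$ an element of a symmetric group of degree at most $3$, and the sign does not depend on the odd number $d$. Hence $n_d\in\{\pm1,\pm2\}$, and $n_{dr}\equiv n_d\pmod r$ for every prime $r$ with $dr\mid m$.

Fix an extension $\wt\chi_m$. By Lemma~\ref{pm} applied to $F^d$, its descent from $G_m\s^d$ to $G_d$ is $\lambda_d\chi_d$, with $\lambda_d^m=\pm1$. The part over $\chi_m$ of the virtual character defining $\wt R(\wt\vartheta_m)$ is $\wt\chi_m\otimes\mu$, for a virtual character $\mu$ of $\cyc\s$. After rescaling the indices, the same set $\Y$ serves for $F^d$. So Proposition~\ref{commute} gives $\mu(\s^d)=\lambda_d^{-1}n_d$.

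Now $\mu(\s^{dr})\equiv\mu(\s^d)^r\pmod r$. Taking $m$-th powers, we obtain $\lambda_{dr}^m\equiv\lambda_d^m\pmod r$. As $r$ is odd, these signs are equal. Therefore $\lambda_1^m=\lambda_m^m=1$.
\end{proof}

This proves part (c), and completes the proof of Theorem~\ref{main}.

\section{Consequences}

\subsection{Fourier matrices}

Taking $m=2$ and $u=\lambda^{-1}$ in Theorem~\ref{main}(a), we get:

\begin{theorem}
Let $\wt\rho$ be an extension to $F_4(q)\rtimes\cyc\s$ of a $\s$-stable unipotent character $\rho$. The constituents of $\Sh_2\wt\rho$ are unipotent characters of $^2F_4(q)$ belonging to a single family, and
$$u\Sh_2\wt\rho=\sum_\chi S_{\rho,\chi}\,\omega_\chi\,\chi,\qquad\text{where }u^2=\omega_\rho .$$
\end{theorem}

This is the conjecture of Digne and Michel, as stated in \cite{Br1,Br3}. By Proposition~\ref{twist}, $u^2$ is the eigenvalue of the twisting operator on the row $f_\rho$. Brunat observed this relation in types $B_2$ and $G_2$, and listed it as a hypothesis for type $F_4$ in the last remark of \cite{Br3}.

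\subsection{Roots associated to the unipotent characters of $^2F_4(q)$}

The methods of \cite{L1,GM} attach roots to a pair of complex conjugate characters only up to exchanging the two. The four non-real non-cuspidal unipotent characters inherit their roots from the Suzuki group, for which see \cite{Br1}. For the three cuspidal pairs, the next criterion involves only character values and the twisting permutation of the classes of $^2F_4(q)$.

\begin{proposition}
Among the eight ways of labelling the pairs $\{I_+,\ov I_+\}$, $\{I_-,\ov I_-\}$ and $\{J,\ov J\}$, the one which agrees with the roots in Table~3 is the only one for which $\Theta f_i=if_i$ and $\Theta f_\theta=\theta f_\theta$.
\end{proposition}

\begin{proof}
The correct labelling has this property by Proposition~\ref{twist}. The eigenspaces of $\Theta$ on $\uni$ for $i$ and $\theta$ are lines, and any other labelling moves $f_i$ or $f_\theta$ out of its line.
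\end{proof}

\subsection{The automorphism groups of the Suzuki and Ree groups}

Let $m$ be odd. If $n=0$ and $m>1$, then $\wt G_m$ is the automorphism group of $G_m$. Theorem~\ref{main} applied to $F^d$ describes the coset $G_m\s^d$ for every $d\mid m$. The other cosets follow by power maps and Galois conjugation. To obtain the whole character table, it only remains to match the extensions on the different cosets.

\begin{proposition}
In the three cases of Theorem~\ref{main} with $m$ odd, the following holds for all $d\mid m$ at once.
\begin{itemize}
\item In case {\rm(b)}, the extension $\wt\chi_\beta$ of \S\ref{odd} has the scalar $\lambda=\beta^{(m-d)/2}$ on $G_m\s^d$.
\item In case {\rm(c)}, the unique real extension of $\rho$ descends to an irreducible character of $G_d$.
\item In case {\rm(d)}, the descent to $G_d$ of the extension defined by $\wt\vartheta_m\wt\mu$ is obtained by applying $\varepsilon R_\bL^\bG$ to the descent of $\wt\vartheta_m\wt\mu$ to $L_d$.
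\end{itemize}
\end{proposition}

\begin{proof}
The varieties in Lemma~\ref{hat} are the same for $F$ and $F^d$. So the character $\widehat\chi$ for $F^d$ is the restriction of the one for $F$, and $\beta$ is replaced by $\beta^d$. This gives the first claim.

The characters in case (c) are real, because $-1\in W$. An extension with irreducible descent is thus real on a generating coset, hence real. In odd index a real extension is unique.

The last claim is Proposition~\ref{commute} for $F^d$, with the same set $\Y$.
\end{proof}

\begin{remark}
In type $B_2$ with $m$ odd we have $\kappa\mathcal W=\mathcal W$, and we may take $\beta=\omega_{\mathcal W}^m$. The resulting extension of $\mathcal W_m$ descends to $(-1)^{(m^2-1)/8}\,\mathcal W$. For example, the characters of degree $14$ of $\operatorname{Sz}(8)$ have extensions with value $-1$ on $\s$.
\end{remark}

\section*{Appendix}

The matrix $S$ is block diagonal, with one block for each family. The blocks go back to the Fourier matrices of Geck and Malle \cite[5.4]{GM}; the ordering and the signs are ours. The proofs take from the literature only the principal series rows (labelled $\phi$) and the roots \cite{L1,L2,GM}.

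The trivial and Steinberg characters give blocks $[1]$, and so do $\phi_{9,2}$ and $\phi_{9,10}$ in type $F_4$. The other blocks follow. We write $\zeta_k=e^{2\pi i/k}$ and $\theta=\zeta_3$.

\medskip\noindent{\bf Table 1.} The block $\sqrt2\,S$ in type $B_2$. It occurs twice in type $F_4$, with the rows $\phi_{4,1},B_{2,1}$ and $\phi_{4,13},B_{2,\varepsilon}$.
$$\begin{array}{l|r|rr}
&&\mathcal W&\ov{\mathcal W}\\
&\omega&\zeta_8^3&\zeta_8^5\\\hline
\phi_{2,1}&1&1&1\\
B_2&-1&1&-1
\end{array}$$

\medskip\noindent{\bf Table 2.} The block $2\sqrt3\,S$ in type $G_2$.
$$\begin{array}{l|r|rrrrrr}
&&V_+&\ov V_+&V_-&\ov V_-&V_0&\ov V_0\\
&\omega&i&-i&i&-i&\zeta_{12}^5&\zeta_{12}^7\\\hline
\phi_{2,1}&1&1&1&1&1&2&2\\
\phi_{2,2}&1&\sqrt3&\sqrt3&-\sqrt3&-\sqrt3&0&0\\
G_2[1]&1&1&-1&1&-1&-2&2\\
G_2[-1]&-1&\sqrt3&-\sqrt3&-\sqrt3&\sqrt3&0&0\\
G_2[\theta]&\theta&2&0&2&0&0&-2\\
G_2[\theta^2]&\theta^2&0&2&0&2&-2&0
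\end{array}$$
The degrees are $V_\pm(1)=\frac12\sqrt{q/3}\,(q-1)(q\pm\sqrt{3q}+1)$ and $V_0(1)=\sqrt{q/3}\,(q^2-1)$. We have $R_c=1-\St-V_+-\ov V_+-V_0-\ov V_0$.

\medskip\noindent{\bf Table 3.} The large block $12\,S$ in type $F_4$, with $x=3\sqrt2$.
{\small
$$\setlength{\arraycolsep}{4pt}
\begin{array}{l|r|rrr|rrrr|rrrr|rr}
&&P_+&P_-&P_0&A_+&A_-&B&C&I_+&I_-&\ov I_+&\ov I_-&J&\ov J\\
&\omega&1&1&1&-1&-1&-1&-1&i&i&-i&-i&-\theta&-\theta^2\\\hline
\phi_{12,4}&1&3&3&6&1&1&2&4&3&3&3&3&4&4\\
\phi_{4,8}&1&3&3&6&-3&-3&-6&0&-3&-3&-3&-3&0&0\\
\phi''_{6,6}&1&6&6&0&2&2&4&-4&0&0&0&0&-4&-4\\
\phi'_{6,6}&1&0&0&0&4&4&-4&-8&0&0&0&0&4&4\\
\phi_{16,5}&1&x&-x&0&x&-x&0&0&x&-x&x&-x&0&0\\\hline
F_4^{\rm II}[1]&1&3&3&-6&1&1&2&4&-3&-3&-3&-3&4&4\\
F_4^{\rm I}[1]&1&3&3&-6&-3&-3&-6&0&3&3&3&3&0&0\\
B_{2,r}&-1&0&0&0&0&0&0&0&6&6&-6&-6&0&0\\
F_4[-1]&-1&x&-x&0&x&-x&0&0&-x&x&-x&x&0&0\\
F_4[i]&i&x&-x&0&-x&x&0&0&x&-x&-x&x&0&0\\
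F_4[-i]&-i&x&-x&0&-x&x&0&0&-x&x&x&-x&0&0\\
F_4[\theta]&\theta&0&0&0&4&4&-4&4&0&0&0&0&4&-8\\
F_4[\theta^2]&\theta^2&0&0&0&4&4&-4&4&0&0&0&0&-8&4
\end{array}$$}
Put $a_\pm=q\pm\sqrt{2q}+1$, $b_\pm=q^2+q+1\pm\sqrt{2q}\,(q+1)$ and $d=q^2-q+1$. The degrees are
$$\renewcommand{\arraystretch}{1.3}\begin{array}{ll}
P_\pm(1)=\frac14q^2(q+1)^2a_\pm^2b_\mp d,&P_0(1)=\frac12q^2(q^2+1)^2b_+b_-,\\
A_\pm(1)=\frac1{12}q^2(q-1)^2a_\pm^2b_\pm d,&B(1)=\frac16q^2(q^2-1)^2b_+b_-,\\
C(1)=\frac13q^2(q-1)^2b_+b_-d,&I_\pm(1)=\frac14q^2(q^2-1)^2b_\pm d,\\
J(1)=\frac13q^2(q^4-1)^2.
\end{array}$$

\medskip\noindent{\bf Table 4.} The scalar products $\cyc{\Omega\RR_E,f_\rho}$ computed from Table~3, and some values $\wt E(wF)$. The rows of $f_{-i}$ and $f_{\theta^2}$ are the complex conjugates of those of $f_i$ and $f_\theta$.
$$\renewcommand{\arraystretch}{1.2}\begin{array}{l|ccccc}
E&\phi_{12,4}&\phi_{4,8}&\phi''_{6,6}&\phi'_{6,6}&\phi_{16,5}\\\hline
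f_{\rm II}&-1/6&0&1/6&1/3&0\\
f_{\rm I}&0&-1/2&1/2&0&0\\
f_B&i/2&-i/2&0&0&0\\
f_{-1}&0&0&0&0&0\\
f_i&0&0&0&0&(1+i)/2\\
f_\theta&\theta^2/3&0&-\theta^2/3&\theta^2/3&0\\\hline
\wt E(cF)&1&-1&-1&1&\sqrt2\\
\wt E(w'F)&-1&-1&1&-1&0\\
\wt E(w''F)&-2&2&-4&-2&-4\sqrt2
\end{array}$$
The elements $c=s_1s_2$, $w'=s_1s_2s_3s_2$ and $w''$ correspond to the tori of orders $b_-$, $d$ and $a_-^2$. They are regular. By Springer's theorem, the last three rows are therefore obtained by substituting $\zeta_{24}$, $\zeta_{12}$ and $\zeta_8$ for $\sqrt q$ in the degrees $\RR_E(1)$. In the order of the columns, these degrees are
$$q^2+q^{10},\quad q^4+q^8,\quad q^3-q^4+2q^6-q^8+q^9,\quad q^3-q^4-q^8+q^9,\quad q^{5/2}(q-1)^2(q+1)^3d .$$

\end{document}
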